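\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\vps}{\varepsilon}
\newcommand{\og}{\omega}
\newcommand{\mfd}{\mathcal{D}}
\newcommand{\mfk}{\mathcal{K}}
\newcommand{\iL}{\sqrt{-1}\Lambda_{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Sharp rates for approximate Hermitian-Einstein structures]{Sharp rates for approximate Hermitian-Einstein structures over compact Gauduchon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a semistable Higgs bundle over a compact Gauduchon manifold, the Uhlenbeck-Yau continuity path is known to give an approximate Hermitian-Einstein structure. We prove that its error has exact order $\vps\log(1/\vps)$ unless the bundle is polystable, however singular the Jordan-H\"older filtration may be. On an arbitrary Higgs bundle the mean curvature tends to the Harder-Narasimhan projection with error $O(\vps\log(1/\vps))$. We prove corresponding estimates for the Hermitian-Yang-Mills flow, and show that the asymptotics given by the weight filtration of Haiden, Katzarkov, Kontsevich and Pandit can fail when the filtration is singular.
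\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $\og$ is a Gauduchon metric on it, that is, a Hermitian metric with $\pt\bp\og^{n-1}=0$. Every conformal class contains such a metric \cite{Gau}. Integrals are taken against $\og^n/n!$, and we scale $\og$ to have volume one. The degree and slope of a torsion-free coherent sheaf $\mathcal F\ne0$ are
\[
\deg\mathcal F=\frac1{2\pi}\int_X\iL F_h,\qquad \mu(\mathcal F)=\frac{\deg\mathcal F}{\rank\mathcal F},
\]
where $F_h$ is the Chern curvature of any metric $h$ on $\det\mathcal F$.

Let $(E,\bp_E,\phi)$ be a Higgs bundle of rank $r$. Thus $\phi$ is a holomorphic $\End(E)$-valued $1$-form with $\phi\wedge\phi=0$. One calls $E$ semistable (stable) if every $\phi$-invariant subsheaf of rank strictly between $0$ and $r$ has slope at most (less than) $\mu(E)$, and polystable if it is a direct sum of stable Higgs bundles of equal slope. For a Hermitian metric $H$ on $E$ put
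\[
\mfk_H=\iL\big(F_H+[\phi,\phi^{*H}]\big),\qquad \Phi(H)=\mfk_H-2\pi\mu(E)\,\Id_E .
\]
The metric is Hermitian-Einstein if $\Phi(H)=0$. If an endomorphism $A$ is self-adjoint for some metric, we write $|A|=(\tr A^2)^{1/2}$. The pointwise distance between two metrics is $d(K,H)=|\log(K^{-1}H)|$.

By the Hitchin-Kobayashi correspondence, Hermitian-Einstein metrics exist exactly on polystable bundles. See \cite{NS,Don1,UY} for vector bundles, \cite{Hit,Sim} for Higgs bundles and \cite{LY,LT1,LT2,Jac2} for Gauduchon metrics. Semistability corresponds to the weaker condition $\inf_H\max_X|\Phi(H)|=0$, which Kobayashi \cite{Kob} called an approximate Hermitian-Einstein structure. This was shown in \cite{Kob,Jac1,LZ} on projective and K\"ahler manifolds, and by Nie and Zhang \cite{NZ} on Gauduchon manifolds. Nie and Zhang fix a metric $H_0$ and use the Uhlenbeck-Yau equation
\begin{equation}\label{path}
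\Phi(H_\vps)+\vps\log f_\vps=0,\qquad f_\vps=H_0^{-1}H_\vps ,
\end{equation}
which has a solution for each $\vps\in(0,1]$ (see \cite{LT1,LT2,ZZZ}). They prove that $\max_X|\Phi(H_\vps)|\to0$ when $E$ is semistable, or equivalently that $\log f_\vps=o(1/\vps)$.

Later work treats unstable bundles with $\phi=0$. Li, Zhang and Zhang \cite{LZZ} showed that $\mfk_{H_\vps}$ tends in $L^p$ to the Harder-Narasimhan projection along a sequence $\vps_i\to0$. Chen, Li, Zhang and Zhang \cite{CLZZ} proved convergence of the eigenvalues of the mean curvature along the heat flow. Wang, Yang and Yau \cite{WYY} obtained approximate structures from a different perturbed equation. These convergence theorems come without a rate. Precise asymptotics are known for the heat flow with $\phi=0$ in two cases: on Riemann surfaces, by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}, and for semistable bundles on K\"ahler manifolds whose Jordan-H\"older graded sheaf is locally free, by Lam \cite{Lam}.

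We determine the rate in the theorem of Nie and Zhang, with no additional hypothesis. Below, $C$ denotes a positive constant that depends only on $(X,\og)$, the Higgs bundle and $H_0$.

\begin{thm}\label{A}
Let $(E,\bp_E,\phi)$ be a Higgs bundle over a compact Gauduchon manifold. The following hold for all sufficiently small $\vps>0$.
\begin{enumerate}
\item If $E$ is polystable, then $\max_X|\Phi(H_\vps)|\le C\vps$.
\item If $E$ is semistable and not polystable, then
\[
C^{-1}\,\vps\log\frac1\vps\ \le\ \max_X|\Phi(H_\vps)|\ \le\ C\,\vps\log\frac1\vps .
\]
\item If $E$ is not semistable, then $C^{-1}\le\max_X|\Phi(H_\vps)|\le C$.
\end{enumerate}
In particular, $E$ is semistable if and only if there is an $N$ such that, for every small $\delta>0$, some smooth metric $H$ satisfies
\[
\max_X|\Phi(H)|\le\delta\qquad\text{and}\qquad \delta^{N}H_0\le H\le\delta^{-N}H_0 .
\]
\end{thm}

The new case is (2); the other two are included for comparison. The upper bound in (2) is a special case of an estimate for all Higgs bundles. Let $0=\mathcal F_0\subset\dots\subset\mathcal F_l=E$ be the Harder-Narasimhan filtration by $\phi$-invariant subsheaves, and let $\Sigma$ be the set where some $E/\mathcal F_a$ is not locally free. With $\pi_{\mathcal F_a}$ the $H_0$-orthogonal projections, define on $X\setminus\Sigma$
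\[
\Theta=2\pi\sum_{a=1}^l\big(\mu(\mathcal F_a/\mathcal F_{a-1})-\mu(E)\big)(\pi_{\mathcal F_a}-\pi_{\mathcal F_{a-1}}).
\]
Put $\rho_\Sigma=\min\{1,\dist(\cdot,\Sigma)\}$. For a semistable bundle, $\Sigma=\emptyset$, $\rho_\Sigma=1$ and $\Theta=0$.

\begin{thm}\label{B}
For any Higgs bundle over a compact Gauduchon manifold and $0<\vps\le\frac12$,
\begin{equation}\label{main}
\frac1\vps\,|\Phi(H_\vps)-\Theta|\ \le\ d\big(H_\vps,H_0e^{-\Theta/\vps}\big)\ \le\ C\log\frac1{\vps\rho_\Sigma}\qquad\text{on }X\setminus\Sigma .
\end{equation}
Hence $\|\Phi(H_\vps)-\Theta\|_{L^p}\le C_p\,\vps\log(1/\vps)$ for all $p<\infty$. Moreover, at every point of $X$ and for $1\le j\le r$, the sum of the $j$ largest eigenvalues of $\Phi(H_\vps)$ exceeds the corresponding constant for $\Theta$ by at most $C\vps\log(1/\vps)$.
\end{thm}

The method also applies to the Hermitian-Yang-Mills flow
\begin{equation}\label{flow}
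H^{-1}\pt_tH=-\Phi(H),\qquad H(0)=H_0,
\end{equation}
whose solution is unique and exists for all time \cite[Proposition 3.4]{ZZZ}.

\begin{thm}\label{C}
For any Higgs bundle over a compact Gauduchon manifold and $t\ge2$,
\begin{equation}\label{mainflow}
d\big(H(t),H_0e^{-t\Theta}\big)\le C\log\frac t{\rho_\Sigma}\qquad\text{on }X\setminus\Sigma .
\end{equation}
If $E$ is semistable, then $\max_X|\Phi(H(t))|\le Ct^{-1/2}\log t$. If in addition $\og$ is K\"ahler, then $\max_X|\Phi(H(t))|\le Ct^{-1}\log t$. Neither power of $t$ can be improved in general. If $E$ is semistable and not polystable, then $\max_Xd(H_0,H(t))\ge C^{-1}\log t$ for large $t$.
\end{thm}

In the cases treated in \cite{HKKP,Lam}, the coefficient of $\log t$ is determined by the lattice of subobjects of slope $\mu(E)$ and their ranks. For a chain $0\subset L\subset E$ with $\rank E=2$ the weights are $\pm\frac12$, so that $d(H_0,H(t))=\frac{\sqrt2}2\log t+O(1)$. An extension to higher dimensions, away from a set of codimension two, is anticipated in \cite{HKKP}. Lam \cite[after Theorem 1.1]{Lam} expects the same asymptotics for singular filtrations, with subobjects taken modulo sheaves supported in codimension two. Theorem \ref{C} confirms the order $\log t$. The predicted coefficient, however, can be wrong.

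\begin{thm}\label{D}
Let $\og$ be a K\"ahler metric on $X=\mathbb P^2$. For each integer $k\ge1$ there is a semistable bundle $E$ of rank $2$ and degree $0$, with $\phi=0$, whose saturated subsheaves of degree $0$ form a chain $0\subset\mathcal O\subset E$, and for which, with any $H_0$,
\begin{align*}
\max_X|\log f_\vps|&=\sqrt2\,k\log\frac1\vps+O\Big(\log\log\frac1\vps\Big)&&(\vps\to0),\\
\int_Xd(H_0,H(t))&\ge\sqrt2\,k\log t-C\log\log t&&(t\to\infty).
\end{align*}
\end{thm}

So the leading coefficients depend on the singularities of the filtration, and cannot be bounded in terms of $(X,\og)$ and the rank. We do not determine them in general.

Let us outline the proof of Theorem \ref{B}. We refine the Harder-Narasimhan filtration until its quotients are stable, and remove an $\vps$-neighbourhood of the singular set. On the remaining domain we solve a Dirichlet problem for each quotient. Stability forces these solutions to lie within distance $C\log(1/\vps)$ of the induced metrics. After rescaling by powers of $\vps$, their direct sum solves (\ref{path}) up to an $L^1$ error of size $\vps\log(1/\vps)$. We compare it with $H_\vps$ by means of a cut-off function. The singular set has real codimension at least four, so the cut-off costs a factor $\vps^2$, and this compensates for the a priori bound $|\log f_\vps|\le C/\vps$.

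Several ingredients are borrowed. Rescaling the quotients of a filtration is a classical device \cite{Kob,Jac1}, and comparison with approximate solutions is the strategy of \cite{HKKP}. The compactness step is the argument of Simpson \cite{Sim}, based on the identity of Nie and Zhang \cite[Proposition 3.1]{NZ}; it is combined with Dirichlet problems in \cite{Moc,ZZ}. A barrier function attached to a filtration appears in the work of Collins and Jacob \cite{CJ}. Our contribution is the logarithmic control of the Dirichlet solutions, and its transfer to $H_\vps$ and $H(t)$ across the singular set.

Section \ref{sec2} collects the basic estimates. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec3}, Theorem \ref{C} in Section \ref{sec4}, and Theorem \ref{D} in Section \ref{sec5}.

\section{Preliminary}\label{sec2}

Write $\Delta=\iL\pt\bp$ on functions, $\mfd''=\bp_E+\phi$ and $\mfd'_H=\pt_H+\phi^{*H}$. The last two operators act on $\End(E)$-valued forms by graded commutators. The Gauduchon condition says that $\Delta^*1=0$. We use the following known results.

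\smallskip
(R1) \emph{Chern-Weil formula} \cite{Sim,Bru}. Let $S\subset E$ be saturated and $\phi$-invariant, with $H$-orthogonal projection $\pi_S$. Where $S$ is a subbundle, the mean curvature of the induced metric has trace $\tr(\pi_S\mfk_H)-|\mfd''\pi_S|_H^2$. One has $\pi_S\in L^2_1(X)$, and the integral of this trace is $2\pi\deg S$.

(R2) \emph{Regularity} \cite{UY,Pop}. An orthogonal projection $\Pi\in L^2_1(\End E)$ with $(\Id-\Pi)\mfd''\Pi=0$ is almost everywhere the projection onto a saturated $\phi$-invariant coherent subsheaf.

(R3) \emph{Dirichlet problem} (\cite[Theorem 5.1]{ZZZ}, after \cite{Don2}). Let $K$ be a metric on a Higgs bundle over a compact connected Gauduchon manifold with non-empty smooth boundary, and let $c\in\mathbb R$. There is a metric $H$, smooth up to the boundary and equal to $K$ there, with $\mfk_H=c\,\Id$.

(R4) \emph{Hitchin-Kobayashi correspondence} \cite{Sim,LT2,Jac2}. A polystable Higgs bundle over $(X,\og)$ has a Hermitian-Einstein metric.

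\smallskip
The Harder-Narasimhan filtration is constructed as in \cite{Bru}. By (R1), the projections of a slope-maximizing sequence are bounded in $L^2_1$, and by (R2) a weak limit gives a $\phi$-invariant subsheaf attaining the supremum. By induction on the rank, the filtration can be refined to have torsion-free stable quotients of non-increasing slopes.

The metrics on one fibre form a symmetric space of non-positive curvature, with distance $d$ and geodesics $Ke^{\tau s}$ \cite[Chapter II.10]{BH}. Let $s=\log(K^{-1}H)$. When $K$ and $H$ vary, the first variation formula is
\begin{equation}\label{first}
\tfrac12\pt_t|s|^2=\tr\big(s\,(H^{-1}\pt_tH-K^{-1}\pt_tK)\big).
\end{equation}
The Hessian of $\frac12d(H_0,\cdot)^2$ is at least $1$, and the exponential map does not decrease distances. This gives
\begin{gather}
\tr\big(s\,(\log(H_0^{-1}H)-\log(H_0^{-1}K))\big)\ge|s|^2,\label{mono}\\
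2\tr\big(s\log(H_0^{-1}H)\big)\ge d(H_0,H)^2-d(H_0,K)^2,\label{conv}\\
|\log(H_0^{-1}H)-\log(H_0^{-1}K)|\le d(K,H).\label{lip}
\end{gather}
If $H^{-1}\pt_tH=v$, then $\pt_t\mfk_H=\iL\mfd''\mfd'_Hv$. For $H$-self-adjoint $u$, the Leibniz rule therefore gives
\begin{equation}\label{lin}
\tr(u\,\pt_t\mfk_H)=\iL\bp\tr(u\,\pt_Hv)+\langle\mfd''u,\mfd''v\rangle_H .
\end{equation}

The next lemma is essentially contained in \cite{Sim,NZ}.

\begin{lemma}\label{basic}
Let $K$ and $H=Ke^s$ be metrics on a Higgs bundle over an open subset of $X$. Put $w=(1+|s|^2)^{1/2}$ and $q=e^s/\tr e^s$. Then
\begin{enumerate}
\item $\frac12\Delta|s|^2=\tr((\mfk_K-\mfk_H)s)+\int_0^1|\mfd''s|^2_{Ke^{\tau s}}\,d\tau$, and the last term is at least $|\mfd''s|_K^2/(1+2|s|)$;
\item $w\Delta w\ge\tr((\mfk_K-\mfk_H)s)$;
\item $\Delta\log\tr e^s\ge|\mfd''q|_K^2-|\mfk_K|-|\mfk_H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
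(1) Apply (\ref{lin}) along $Ke^{\tau s}$ with $u=v=s$, and integrate in $\tau$. For the lower bound, use $|A|^2_{Ke^{\tau s}}\ge e^{-2\tau|s|}|A|_K^2$ and $\int_0^1e^{-\tau x}d\tau\ge(1+x)^{-1}$ for $x\geq0$.

(2) We have $\frac12\Delta|s|^2=w\Delta w+|\bp w|^2$ and $w\bp w=\tr(s\bp s)$. The second identity shows that $|\bp w|\le|\mfd''s|_{Ke^{\tau s}}$ for every $\tau$. Now use (1).

(3) Let $h=e^s$ and $v=\log\tr h$. From $\mfk_H-\mfk_K=\iL\mfd''(h^{-1}\mfd'_Kh)$ we get
\[
\Delta\tr h=\tr(h(\mfk_K-\mfk_H))+|h^{-1/2}\mfd'_Kh|_K^2 .
\]
Substitute $h=e^vq$ and use $\tr\mfd'_Kq=0$. The result is
\[
\Delta v=\tr(q(\mfk_K-\mfk_H))+|q^{-1/2}\mfd'_Kq|_K^2 .
\]
Here $q$ is positive, has trace one and is self-adjoint for both metrics, so (3) follows.
\end{proof}

Part (1) and the maximum principle give the bound of \cite[Lemma 2.2]{NZ}:
\begin{equation}\label{apriori}
|\Phi(H_\vps)|=\vps|\log f_\vps|\le\max_X|\Phi(H_0)| .
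\end{equation}
Now let $G$ be any metric on $E$ over an open set, and let $w=(1+d(G,H_\vps)^2)^{1/2}$. By part (2), (\ref{path}), (\ref{mono}) and the inequality $(w^2-1)/w\ge w-1$,
\begin{equation}\label{compare}
\Delta w\ge\vps(w-1)-\big|\Phi(G)+\vps\log(H_0^{-1}G)\big| .
\end{equation}

\begin{lemma}\label{moser}
Let $u$ be smooth on an open set $U\subset X$. Suppose that $\{u\ge0\}$ is compact and that $\Delta u\ge-A$ for a constant $A\ge0$. Then $\sup_Uu\le C(\int_Uu_++A)$, where $C$ depends only on $(X,\og)$.
\end{lemma}

\begin{proof}
Extended by zero, $u_+$ is Lipschitz on $X$ and satisfies $\Delta u_+\ge-A$ weakly. Apply Moser's estimate on $X$.
\end{proof}

For the rest of this section, let
\begin{equation}\label{filt}
0=E_0\subset E_1\subset\dots\subset E_m=E
\end{equation}
be a filtration by saturated $\phi$-invariant subsheaves. Constants may depend on it. Put $Q_i=E_i/E_{i-1}$. The set $Z$ where some $E/E_i$ is not locally free is analytic of codimension at least two. Let $\pi_i$ be the $H_0$-orthogonal projection onto $E_i$, and put
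\[
B=1+\sum_i|\mfd''\pi_i|_{H_0}^2,\qquad \rho_Z=\min\{1,\dist(\cdot,Z)\}.
\]
By (R1), $B\in L^1(X)$.

The inclusion of $E_i$ defines a holomorphic section $\sigma_i$ of $\wedge^{\rank E_i}E\otimes(\det E_i)^{-1}$. As $E_i$ is saturated, $\sigma_i$ vanishes exactly where $E_i$ is not a subbundle. Give $\det E_i$ a metric of constant mean curvature, scaled so that $\psi_i=\log|\sigma_i|^2\le-1$ for $1\le i\le m$. Put $\psi_0=0$ and $\psi=\sum\psi_i$. By (R1), on $X\setminus Z$,
\begin{equation}\label{psii}
\Delta\psi_i=2\pi\deg E_i-\tr(\pi_i\mfk_{H_0})+|\mfd''\pi_i|_{H_0}^2 .
\end{equation}
Together with the {\L}ojasiewicz inequality for the $\sigma_i$, this gives
\begin{equation}\label{psi}
\Delta\psi\ge B-C,\qquad 1\le-\psi\le C\Big(1+\log\frac1{\rho_Z}\Big),\qquad \psi\to-\infty\text{ at }Z .
\end{equation}

Over $X\setminus Z$, identify $Q_i$ smoothly with the image of $\pi_i-\pi_{i-1}$. Then $H_0=\bigoplus K_i$, where $K_i$ is the induced metric on $Q_i$. Let $\mfd''_\oplus$ and $\mfd'_\oplus$ be the operators of $\bigoplus(Q_i,K_i)$. We have $\mfd''=\mfd''_\oplus+\beta$, where the $1$-form $\beta$ is strictly upper triangular: it maps $E_i$ into $E_{i-1}$. Since $\mfd''\pi_i=[\beta,\pi_i]$, we have $|\beta|_{H_0}^2\le B$.

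\begin{lemma}\label{block}
We have $|\mfk_{K_i}|\le CB$. Let $G=H_0g=\bigoplus G_i$, with $g=\bigoplus g_i$, be a block diagonal metric over an open subset of $X\setminus Z$. Put $\theta=\max_{i<j}(\|g_i\|\,\|g_j^{-1}\|)^{1/2}$, using pointwise operator norms ($\theta=0$ if $m=1$). Wherever $\theta\le1$,
\[
\Big|\mfk_G-\bigoplus\mfk_{G_i}\Big|\le C\theta\big(B+|g^{-1}\mfd'_\oplus g|_{H_0}^2\big).
\]
\end{lemma}

\begin{proof}
Put $\beta^\dagger=(\beta^{1,0})^{*G}-(\beta^{0,1})^{*G}$. Then $\mfd'_G=\mfd'_\oplus+g^{-1}\mfd'_\oplus g+\beta^\dagger$. Expanding $\mfk_G=\iL[\mfd'',\mfd'_G]$, we obtain
\[
\mfk_G=\bigoplus\mfk_{G_i}+\iL[\beta,\beta^\dagger]+U+U',\qquad
U=\iL\big(\mfd'_\oplus\beta+[g^{-1}\mfd'_\oplus g,\beta]\big),
\]
where $U'=\iL\mfd''_\oplus\beta^\dagger$. The term $U$ is strictly upper triangular, $U'$ is strictly lower triangular, and all other terms are $G$-self-adjoint. Hence $U'=U^{*G}$.

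Take $G=H_0$ first. The diagonal and upper triangular parts of the identity give $|\mfk_{K_i}|\le CB$ and $|\Lambda_\og\mfd'_\oplus\beta|_{H_0}\le CB$. For general $G$, a strictly upper triangular $A$ satisfies $|A|_G=|g^{1/2}Ag^{-1/2}|_{H_0}\le\theta|A|_{H_0}$. Apply this to $\beta$ and to $U$.
\end{proof}

Finally, for $0<\vps\le1$ choose a smooth function $0\le\chi_\vps\le1$ that vanishes where $\dist(\cdot,Z)\le\vps$, equals $1$ where $\dist(\cdot,Z)\ge2\vps$, and satisfies $|\nabla^j\chi_\vps|\le C\vps^{-j}$ for $j=1,2$. If $Z=\emptyset$, then $\chi_\vps=1$. The $2\vps$-neighbourhood of a compact analytic set of codimension at least two has volume $O(\vps^4)$. Since $\Delta^*$ has no term of order zero,
\begin{equation}\label{cut}
\int_X(1-\chi_\vps)+\int_X|\Delta^*\chi_\vps|\le C\vps^2 .
\end{equation}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec3}

Take for (\ref{filt}) a refinement of the Harder-Narasimhan filtration with stable quotients, such that the numbers $\lambda_i=2\pi\mu(Q_i)$ are non-increasing. Then on $X\setminus Z$,
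\[
\Theta=\bigoplus_i(\lambda_i-2\pi\mu(E))\,\Id_{Q_i}.
\]
The main estimate concerns a single quotient.

\begin{prop}\label{dir}
Assume $Z\neq\emptyset$. Let $\Omega\subset X\setminus Z$ be a compact domain with smooth boundary, possibly disconnected, and put $T_\Omega=\max_\Omega|\psi|$. Let $K_ie^{s}$ be the metric on $Q_i|_\Omega$ given by {\rm(R3)}, with mean curvature $\lambda_i\Id$ and $s|_{\pt\Omega}=0$. Then
\[
\max_\Omega|s|\le CT_\Omega,\qquad\int_\Omega|\mfd''_\oplus s|_{K_i}^2\le CT_\Omega^2,
\]
where $C$ is independent of $\Omega$.
\end{prop}

\begin{proof}
Write $K=K_i$, $\Phi_i=\mfk_K-\lambda_i\Id$ and $M=\max_\Omega|s|$. By Lemma \ref{block} and (R1), $|\Phi_i|\le C_1B\in L^1(X)$ and $\int_X\tr\Phi_i=0$.

\medskip
\emph{Step 1. Estimates that do not use stability.}
By (\ref{psii}), $\Delta\tr s=\tr\Phi_i=\Delta(\psi_{i-1}-\psi_i)$. As $|\psi_{i-1}-\psi_i|\le T_\Omega$ on $\Omega$, the maximum principle gives
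\begin{equation}\label{trace}
|\tr s|\le2T_\Omega .
\end{equation}
Let $w=(1+|s|^2)^{1/2}$. Lemma \ref{basic}(2) gives $\Delta w\ge-C_1B$, so $\Delta(w-1+C_1\psi)\ge-C$ by (\ref{psi}). The function $w-1+C_1\psi$ is negative on $\pt\Omega$ and is at most $|s|$. By Lemma \ref{moser},
\begin{equation}\label{sup}
M\le C\Big(\int_\Omega|s|+T_\Omega\Big).
\end{equation}
The function $|s|^2$ and its gradient vanish on $\pt\Omega$, so $\int_\Omega\Delta|s|^2=0$ by the Gauduchon condition. Lemma \ref{basic}(1) then gives
\begin{equation}\label{energy}
\int_\Omega\tr(\Phi_is)+\int_0^1\!\!\int_\Omega|\mfd''_\oplus s|^2_{Ke^{\tau s}}\,d\tau=0,
\qquad
\int_\Omega|\mfd''_\oplus s|_K^2\le CM(1+M).
\end{equation}
Since $T_\Omega\ge1$, it remains to prove that $M\le CT_\Omega$.

\medskip
\emph{Step 2. Passage to a limit.}
Suppose that $M_j/T_{\Omega_j}\to\infty$ for some domains $\Omega_j$, with solutions $s_j$. Extend $u_j=s_j/M_j$ by zero outside $\Omega_j$ and on the other summands $Q_{i'}$. It is then a Lipschitz $H_0$-self-adjoint endomorphism of $E$ over $X$. We have $|u_j|\le1$. Also $\tr u_j\to0$ uniformly by (\ref{trace}), and $\liminf\int_X|u_j|>0$ by (\ref{sup}).

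By (\ref{energy}), $\mfd''_\oplus u_j$ is bounded in $L^2$. So is $\mfd''u_j=\mfd''_\oplus u_j+[\beta,u_j]$, because $\beta\in L^2$. A subsequence of $u_j$ therefore converges, weakly in $L^2_1(X)$ and almost everywhere, to a bounded self-adjoint endomorphism $u$ of $Q_i$ with $u\ne0$ and $\tr u=0$. Moreover $\mfd''_\oplus u_j\rightharpoonup\mfd''_\oplus u$ in $L^2$.

Dividing the identity in (\ref{energy}) by $M_j$, we get
\[
\int_X\tr(\Phi_iu_j)+\int_0^{M_j}\!\!\int_X\big|e^{\tau u_j/2}(\mfd''_\oplus u_j)e^{-\tau u_j/2}\big|_K^2\,d\tau=0 .
\]
The first term converges by dominated convergence. For fixed $\tau$, the factors $e^{\pm\tau u_j/2}$ converge boundedly almost everywhere, so the form in the second term converges weakly in $L^2$. Lower semicontinuity of the norm and Fatou's lemma in $\tau$ give
\begin{equation}\label{limit}
\int_X\tr(\Phi_iu)+\int_0^{\infty}\!\!\int_X\big|e^{\tau u/2}(\mfd''_\oplus u)e^{-\tau u/2}\big|_K^2\,d\tau\le0 .
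\end{equation}

\medskip
\emph{Step 3. A destabilizing subsheaf of $Q_i$.}
This step follows \cite[Section 5]{Sim}. At a given point let $\nu_1<\dots<\nu_\ell$ be the eigenvalues of $u$ on $Q_i$. Let $A_{ba}$ be the block of $\mfd''_\oplus u$ that maps the $\nu_a$-eigenspace to the $\nu_b$-eigenspace. In (\ref{limit}), $|A_{ba}|^2$ has weight $\int_0^\infty e^{\tau(\nu_b-\nu_a)}d\tau$. Hence $A_{ba}=0$ almost everywhere for $b\ge a$. In particular $\bp\tr u^p=p\tr(u^{p-1}\bp u)=0$ for all $p\geq1$, so the eigenvalues are constant. As $u\ne0$ and $\tr u=0$, we have $\ell\ge2$. Inequality (\ref{limit}) becomes
\begin{equation}\label{limit2}
\int_X\tr(\Phi_iu)+\sum_{b<a}\int_X\frac{|A_{ba}|^2}{\nu_a-\nu_b}\le0 .
\end{equation}

For $1\le\alpha<\ell$, let $q_\alpha$ be the projection of $Q_i$ onto the first $\alpha$ eigenspaces. It is a polynomial in $u$ and $\pi_i-\pi_{i-1}$, so it lies in $L^2_1(X)$. Differentiating $[u,q_\alpha]=0$ and $q_\alpha^2=q_\alpha$ gives
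\[
\mfd''_\oplus q_\alpha=-\sum_{b\le\alpha<a}\frac{A_{ba}}{\nu_a-\nu_b}.
\]
Since $u=\nu_\ell\Id_{Q_i}-\sum_\alpha(\nu_{\alpha+1}-\nu_\alpha)q_\alpha$ and $\int_X\tr\Phi_i=0$, we can rewrite (\ref{limit2}) as
\begin{equation}\label{destab}
\sum_{\alpha=1}^{\ell-1}(\nu_{\alpha+1}-\nu_\alpha)\int_X\big(\tr(\Phi_iq_\alpha)-|\mfd''_\oplus q_\alpha|^2\big)\ge0 .
\end{equation}

Consider the $L^2_1$ orthogonal projection $\Pi=\pi_{i-1}+q_\alpha$ of $E$. We have
\[
(\Id-\Pi)\mfd''\Pi=(\Id-\Pi)\mfd''_\oplus q_\alpha+(\Id-\Pi)\beta\,\Pi=0,
\]
because $\mfd''_\oplus q_\alpha$ takes values in the image of $q_\alpha$, and $\beta$ maps $E_i$ into $E_{i-1}$. By (R2), $\Pi$ defines a saturated $\phi$-invariant subsheaf $S_\alpha$. It satisfies $E_{i-1}\subset S_\alpha\subset E_i$, and its rank is strictly between theirs. By (R1), the $\alpha$-th integral in (\ref{destab}) equals
\[
2\pi\rank(S_\alpha/E_{i-1})\big(\mu(S_\alpha/E_{i-1})-\mu(Q_i)\big).
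\]
This is negative, since $Q_i$ is stable. We have reached a contradiction with (\ref{destab}).
\end{proof}

Next we assemble the quotients.

\begin{prop}\label{model}
Let $0<\vps\le\frac12$ and $T=\log(1/\vps)$. There are a compact domain $\Omega\subset X\setminus Z$, whose interior contains the support of $\chi_\vps$, and a smooth block diagonal $H_0$-self-adjoint endomorphism $b$ over $\Omega$, such that the metrics $G_t=H_0e^{b-t\Theta}$ satisfy
\[
|b|\le CT,\qquad\int_\Omega|\Phi(G_t)-\Theta|\le C\vps\quad\text{for all }t\ge0 .
\]
\end{prop}

\begin{proof}
If $Z\ne\emptyset$, choose $\Omega$ with smooth boundary inside $\{\dist(\cdot,Z)\ge\vps/2\}$. Then $T_\Omega\le CT$ by (\ref{psi}). Let $K_ie^{s_i}$ be the metrics of Proposition \ref{dir}. If $Z=\emptyset$, take $\Omega=X$ and let $K_ie^{s_i}$ be fixed Hermitian-Einstein metrics given by (R4). In both cases $K_ie^{s_i}$ has mean curvature $\lambda_i\Id$, and
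\[
|s_i|\le C_2T,\qquad\int_\Omega|\mfd''_\oplus s_i|^2\le CT^2 .
\]

Put $N=10C_2+4$ and $b=\bigoplus_{i=1}^m(s_i+iNT\,\Id_{Q_i})$, and apply Lemma \ref{block} to $g=e^{b-t\Theta}$. The blocks of $G_t$ are constant multiples of the $K_ie^{s_i}$, so the left side in that lemma is $|\Phi(G_t)-\Theta|$. Since the $\lambda_i$ are non-increasing, $\theta\le e^{(C_2-N/2)T}\le1$ for all $t\ge0$. The formula
\[
e^{-s_i}\mfd'_\oplus e^{s_i}=\int_0^1e^{-\tau s_i}(\mfd'_\oplus s_i)e^{\tau s_i}\,d\tau
\]
gives $\int_\Omega|g^{-1}\mfd'_\oplus g|^2_{H_0}\le CT^2e^{4C_2T}$. Therefore
\[
\int_\Omega|\Phi(G_t)-\Theta|\le C(1+T^2)e^{(5C_2-N/2)T}=C(1+T^2)\vps^2\le C\vps .\qedhere
\]
\end{proof}

The following lemma reduces the pointwise estimates to integral ones. Write $\widehat H_t=H_0e^{-t\Theta}$.

\begin{lemma}\label{upgrade}
Let $H$ be a smooth metric on $E$ with $|\Phi(H)|\le\max_X|\Phi(H_0)|$, and let $t\ge0$. Then on $X\setminus\Sigma$,
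\[
d(H,\widehat H_t)\le C\Big(1+\int_Xd(H,\widehat H_t)+\log\frac1{\rho_\Sigma}\Big).
\]
\end{lemma}

\begin{proof}
In this proof only, $B$ and $\psi$ refer to the Harder-Narasimhan filtration itself, whose singular set is $\Sigma$. For $g=e^{-t\Theta}$ we have $\theta\le1$ and $\mfd'_\oplus g=0$. So Lemma \ref{block} gives $|\mfk_{\widehat H_t}|\le CB$ uniformly in $t$. The function $w=(1+d(H,\widehat H_t)^2)^{1/2}$ is bounded, and $\Delta w\ge-C_3B$ by Lemma \ref{basic}(2). By (\ref{psi}), Lemma \ref{moser} applies to $w+C_3\psi$ on $X\setminus\Sigma$. It gives $w\le C(\int_Xw+1)+C_3|\psi|$, and (\ref{psi}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $T=\log(1/\vps)$, take $G=G_{1/\vps}$ from Proposition \ref{model}, and put $w=(1+d(G,H_\vps)^2)^{1/2}$ on $\Omega$. By (\ref{apriori}) and the triangle inequality, $w\le C/\vps$. Also
\[
\Phi(G)+\vps\log(H_0^{-1}G)=\Phi(G)-\Theta+\vps b,
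\]
and the $L^1(\Omega)$ norm of the right side is at most $C\vps T$. Multiply (\ref{compare}) by $\chi_\vps$ and integrate. By (\ref{cut}),
\[
\vps\int_X\chi_\vps(w-1)\le C\vps T+\int_\Omega w\,\Delta^*\chi_\vps\le C\vps T+C\vps^{-1}\vps^2 .
\]
Thus $\int_X\chi_\vps\,d(G,H_\vps)\le CT$. On $\Omega$ we have $d(G,\widehat H_{1/\vps})=|b|\le CT$. On all of $X\setminus\Sigma$ we have $d(H_\vps,\widehat H_{1/\vps})\le C/\vps$. Using (\ref{cut}) again, we obtain
\[
\int_Xd(H_\vps,\widehat H_{1/\vps})\le CT .
\]
Lemma \ref{upgrade} now gives the second inequality of (\ref{main}). The first is (\ref{lip}), since $\Phi(H_\vps)-\Theta=-\vps(\log f_\vps+\Theta/\vps)$. The $L^p$ estimate follows because $\log\rho_\Sigma\in L^p$.

For the last assertion, let $c_j$ be the sum of the $j$ largest eigenvalues of $\Theta$, and put $v=\log\tr(\wedge^jf_\vps^{-1})$. By (\ref{path}), $\vps v$ differs by at most $C\vps$ from the sum of the $j$ largest eigenvalues of $\Phi(H_\vps)$. The $L^1$ estimate thus gives $\int_X|v-c_j/\vps|\le CT$. Lemma \ref{basic}(3) on the Higgs bundle $\wedge^jE$, with (\ref{apriori}), gives $\Delta v\ge-C$. By Lemma \ref{moser}, $v\le c_j/\vps+CT$ on $X$.
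\end{proof}

We turn to the lower bound, which holds for all metrics.

\begin{prop}\label{lower}
If $E$ is semistable and not polystable, then every smooth metric $H$ satisfies
\[
\max_X|\Phi(H)|\ge C^{-1}\exp\big(-2\max_Xd(H_0,H)\big).
\]
\end{prop}

\begin{proof}
There is a saturated $\phi$-invariant subsheaf $S$ of slope $\mu(E)$ that is not the image of a holomorphic projection commuting with $\phi$. Otherwise $E$ would be polystable, by induction on the rank. Let $\mathcal A\subset L^2_1(\End E)$ be the closed affine subspace of those $P$ that almost everywhere take values in $S$ and restrict to the identity on $S$.

The elliptic estimate $\|P\|_{L^2_1}\le C(\|\mfd''P\|_{L^2}+\|P\|_{L^2})$ shows that $\mfd'':L^2_1\to L^2$ has finite-dimensional kernel and closed range. Hence $\mfd''\mathcal A$ is closed. It does not contain $0$, by the choice of $S$. So there is $c>0$ with $\int_X|\mfd''P|^2_{H_0}\ge c$ for all $P\in\mathcal A$.

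Take for $P$ the $H$-orthogonal projection onto $S$, and put $M=\max_Xd(H_0,H)$. By (R1),
\[
c\,e^{-2M}\le\int_X|\mfd''P|_H^2=\int_X\tr(P\,\Phi(H))\le\sqrt r\,\max_X|\Phi(H)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $M_\vps=\max_X|\log f_\vps|$, so that $\max_X|\Phi(H_\vps)|=\vps M_\vps$.

(1) Take a Hermitian-Einstein metric for $G$ in (\ref{compare}). The maximum principle gives $w\le1+\max_Xd(H_0,G)$, so $M_\vps\le C$.

(2) The upper bound is Theorem \ref{B} with $\Sigma=\emptyset$ and $\Theta=0$. Proposition \ref{lower} gives $e^{3M_\vps}\ge M_\vps e^{2M_\vps}\ge(C\vps)^{-1}$, and the lower bound follows.

(3) The upper bound is (\ref{apriori}). If $S$ is saturated and $\phi$-invariant with $\mu(S)>\mu(E)$, then (R1) gives $\max_X|\Phi(H)|\ge2\pi(\mu(S)-\mu(E))$ for every $H$.

This last inequality also proves the ``if'' part of the final assertion. For the ``only if'' part, take $H=H_\vps$ with $\vps=\delta^2$ and use $M_\vps\le C\log(1/\vps)$.
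\end{proof}

\section{Proof of Theorem \ref{C}}\label{sec4}

Write $H=H(t)$ and $\Phi=\Phi(H(t))$. By (\ref{lin}) and (\ref{flow}),
\begin{equation}\label{heat}
(\pt_t-\Delta)|\Phi|^2=-2|\mfd''\Phi|_H^2 .
\end{equation}
Hence $|\Phi|\le\max_X|\Phi(H_0)|$ and $d(H_0,H(t))\le Ct$. The function $I(t)=\int_X|\Phi|^2$ satisfies $I'=-2\int_X|\mfd''\Phi|^2_H$. The parabolic mean value inequality gives
\begin{equation}\label{smooth}
\max_X|\Phi(H(t+1))|^2\le CI(t).
\end{equation}

\medskip
\emph{Step 1. Proof of (\ref{mainflow}).}
Fix $t_0\ge2$ and apply Proposition \ref{model} with $\vps=1/t_0$. Put $w=(1+d(G_t,H(t))^2)^{1/2}$ on $\Omega\times[0,t_0]$. Then $w\le Ct_0$, and $w\le C\log t_0$ at $t=0$. Since $G_t^{-1}\pt_tG_t=-\Theta$, formula (\ref{first}) and Lemma \ref{basic}(2) give
\[
(\pt_t-\Delta)w\le|\Phi(G_t)-\Theta| .
\]
By (\ref{cut}), $\frac d{dt}\int_X\chi_\vps w\le C\vps+Ct_0\vps^2\le C/t_0$. Hence $\int_X\chi_\vps w\le C\log t_0$ at $t=t_0$. As in the proof of Theorem \ref{B}, it follows that $\int_Xd(H(t_0),\widehat H_{t_0})\le C\log t_0$. Lemma \ref{upgrade} gives (\ref{mainflow}).

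\medskip
\emph{Step 2. Decay for semistable bundles.}
Let $E$ be semistable, $t\ge2$ and $s=\log(H_0^{-1}H(t))$. By Step 1, $|s|\le C\log t$. Integrating Lemma \ref{basic}(1) for the pair $(H(t),H_0)$ gives $\int_X|\mfd''s|_H^2\le C\log^2t$.

Put $y(t)=\int_X\tr(s\Phi)$, so that $|y|\le C\sqrt I\log t$. The infinitesimal form of (\ref{mono}) is $\tr(\Phi\,\pt_ts)\le-|\Phi|^2$. By (\ref{lin}) and Stokes' formula,
\[
\Big|\int_X\tr(s\,\pt_t\Phi)\Big|\le C\int_X\big(|s|+|\mfd''s|_H\big)|\mfd''\Phi|_H\le C\sqrt{-I'}\,\log t .
\]
Thus $I\le-y'+C\sqrt{-I'}\log t$. Integrate over $[t,2t]$, using the Cauchy-Schwarz inequality and the monotonicity of $I$. We get
\[
tI(2t)\le C\sqrt{tI(t)}\,\log t .
\]
So $J(t)=tI(t)/\log^2t$ satisfies $J(2t)\le C\sqrt{J(t)}$. Since $J$ is bounded on $[2,4]$, it is bounded on $[2,\infty)$. By (\ref{smooth}), $\max_X|\Phi|\le Ct^{-1/2}\log t$. If $E$ is not polystable, Proposition \ref{lower} then gives $\max_Xd(H_0,H(t))\ge C^{-1}\log t$ for large $t$.

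\medskip
\emph{Step 3. The K\"ahler case.}
We use a standard argument for gradient flows of convex functions \cite{Bre}. Donaldson's functional $\mathcal M$ has first variation $\int_X\tr(\Phi(H)H^{-1}\pt_tH)$ and is convex along the paths $Ke^{\tau s}$ \cite{Don1,Sim}. Fix $t_0\ge2$ and let $K=H_\vps$ with $\vps=1/t_0$. Put
\[
D(t)=\|d(K,H(t))\|_{L^2},\qquad V(t)=\mathcal M(H(t))-\mathcal M(K).
\]
Then $V'=-I$. Convexity and (\ref{first}) give $-\|\Phi(K)\|_{L^2}D\le V\le-\frac12(D^2)'$. As $I'\le0$, the function $D^2+2tV+t^2I$ is non-increasing. Therefore
\begin{align*}
t_0^2I(t_0)&\le D(0)^2-D(t_0)^2+2t_0\|\Phi(K)\|_{L^2}D(t_0)\\
&\le D(0)^2+t_0^2\|\Phi(K)\|^2_{L^2}=2\|\log f_\vps\|_{L^2}^2 .
\end{align*}
By Theorem \ref{B} and (\ref{smooth}), $\max_X|\Phi|\le Ct^{-1}\log t$.

\medskip
\emph{Step 4. The powers of $t$ are optimal.}
A bound $O(t^{-a})$ with $a>1$ would keep $d(H_0,H(t))$ bounded. By Step 2, this is impossible for any semistable bundle that is not polystable.

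For the power $t^{-1/2}$, take the Hopf surface $(\mathbb C^2\setminus\{0\})/(z\sim2z)$ with the Gauduchon metric $\og=\sqrt{-1}\,|z|^{-2}\pt\bp|z|^2$. (Normalizing its volume only rescales time.) The form $\alpha=\bp\log|z|^2$ is globally defined, and $\iL\pt\alpha=\iL(\bar\alpha\wedge\alpha)=1$. Let $A\ne0$ be a nilpotent $2\times2$ matrix. Give the trivial smooth bundle of rank $2$ the holomorphic structure $\bp+\alpha A$, and let $\phi=0$. This is an extension of $\mathcal O$ by $\mathcal O$, hence semistable. For a constant metric $H$ the Chern connection is $d+\alpha A-\bar\alpha A^{*H}$, so
\[
\Phi(H)=A+A^{*H}+[A,A^{*H}] .
\]
Thus the flow preserves constant metrics, and $\pt_tA^{*H}=[\Phi,A^{*H}]$. For $x=\tr(AA^{*H})>0$ we find $x'=-2x^2$ and $|\Phi|^2=2x+2x^2$. Hence $t^{1/2}|\Phi|\to1$. \qed

\section{Proof of Theorem \ref{D}}\label{sec5}

Let $o$ be the origin of an affine chart of $\mathbb P^2$, and let $\mathcal I$ be the ideal sheaf of the subscheme $\{z_1^k=z_2^k=0\}$, which is supported at $o$. The canonical bundle has no non-zero sections, so Serre's construction \cite[Theorem 5.1.1]{HL} gives a locally free extension
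\[
0\longrightarrow\mathcal O\stackrel{\sigma}{\longrightarrow}E\longrightarrow\mathcal I\longrightarrow0 .
\]
Both ends have rank one and degree zero, so $E$ is semistable, and $\det E=\mathcal O$. A saturated subsheaf of rank one and degree zero is reflexive, hence isomorphic to $\mathcal O$. Since $H^0(\mathcal I)=0$, it is the image of $\sigma$. This proves the assertion on subsheaves.

In a suitable holomorphic frame near $o$ we have $\sigma=(z_1^k,z_2^k)$. Let $\rho=\dist(\cdot,o)$ and $u_0=\log|\sigma|^2_{H_0}$. Let $P$ be the $H_0$-orthogonal projection onto $\sigma$, and $P^\perp=\Id-P$. Since $|\nabla^j\sigma|\le C\rho^{k-j}$,
\begin{equation}\label{scale}
|u_0-2k\log\rho|\le C,\qquad|\nabla^ju_0|+|\nabla^jP|\le C\rho^{-j}\quad(j=1,2).
\end{equation}
We use Green's formula in the form
\begin{equation}\label{green}
u(x)=\int_Xu-\int_X\Gamma_x\,\Delta u,
\end{equation}
where $0\le\Gamma_x\le C\dist(x,\cdot)^{-2}$ and $|\nabla\Gamma_x|\le C\dist(x,\cdot)^{-3}$. Together with Lemma \ref{basic}(2), it shows that for $H=H_\vps$ and for $H=H(t)$,
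\begin{equation}\label{maxmean}
\max_Xd(H_0,H)\le\int_Xd(H_0,H)+C .
\end{equation}

\begin{prop}\label{example}
For this bundle and all small $\delta>0$ the following hold.
\begin{enumerate}
\item If $\max_X|\Phi(H)|\le\delta$, then $\max_Xd(H_0,H)\ge\sqrt2\,k\log(1/\delta)-C$.
\item There is a smooth metric $G$ with $\int_X|\Phi(G)|\le C\delta\log(1/\delta)$ and $\max_Xd(H_0,G)\le\sqrt2\,k\log(1/\delta)+C$.
\end{enumerate}
\end{prop}

\begin{proof}
Changing $H_0$ only changes the constants, so we may assume that $\det H_0$ is flat.

(1) Let $f=H_0^{-1}H$. Multiplying $H$ by $(\det f)^{-1/2}$ replaces $\Phi(H)$ and $\log f$ by their trace-free parts. So we may assume $\det f=1$. Put
\[
u=\log|\sigma|_H^2,\qquad\bar u=\int_Xu,\qquad v=\log\tr f,\qquad M=\max_Xv .
\]
Since $\max_Xd(H_0,H)\ge\sqrt2(M-\log2)$, it suffices to prove that
\begin{equation}\label{goal}
M\ge k\log(1/\delta)-C .
\end{equation}
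We have $e^{u-u_0}=\tr(fP)$, and therefore $|u-u_0|\le v$. In particular $M\ge-\bar u-C$. Define $\eta$ by $\eta^{2k}=e^{\bar u}$. If $\eta\le2\sqrt\delta$, then (\ref{goal}) follows. Assume from now on that $\eta>2\sqrt\delta$.

By (R1), $\Delta u\ge-\delta$ and $\int_X\Delta u=0$, so $\int_X|\Delta u|\le2\delta$. Formula (\ref{green}) applies to $u$, because $\nabla u=O(\rho^{-1})$ and $X$ has real dimension four. It gives $u\le\bar u+C$. The average of $\Gamma_x(y)$ over $x\in\{\rho\le\sqrt\delta\}$ is at most $C/\delta$, uniformly in $y$. Hence the average of $u$ over this ball is at least $\bar u-C$. By (\ref{scale}), there is a point $x$ with $0<\rho(x)\le\sqrt\delta$ and
\[
\bar u-C\le u(x)\le u_0(x)+v(x)\le k\log\delta+v(x)+C .
\]
So (\ref{goal}) will follow from
\begin{equation}\label{dip}
v(x)\le M+\bar u+C .
\end{equation}

This is clear if $\eta\ge1$, so let $\eta<1$. Put $q=f/\tr f$. As $\tr q^2\le\tr q=1$ and $-v\le u-u_0$,
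\[
|q-P^\perp|^2\le2\tr(qP)=2e^{u-u_0-v}\le2e^{2(u-u_0)}\le C(\eta/\rho)^{4k}.
\]
Let $\chi=\chi_\eta$ be the cut-off function for $Z=\{o\}$. On its support $\dist(x,\cdot)\ge\rho/2$, so $|\nabla(\chi\Gamma_x\bp P)|\le C\rho^{-4}$ there. By Lemma \ref{basic}(3),
\[
\Delta v+C\ge|\bp q|^2\ge\chi\big(|\bp P|^2+2\operatorname{Re}\langle\bp P^\perp,\bp(q-P^\perp)\rangle\big).
\]
Multiply by $\Gamma_x$ and integrate the last term by parts. Since $|\bp P|^2\ge\Delta u_0-C$ by (R1), we get
\[
\int_X\Gamma_x\Delta v\ge\int_X\chi\Gamma_x\Delta u_0-C-C\int_{\rho\ge\eta}\rho^{-4}(\eta/\rho)^{2k}\ge\int_X\chi\Gamma_x\Delta u_0-C .
\]
Consider the smooth function $\tilde u=\bar u+\chi(u_0-\bar u)$. By (\ref{scale}), $\Delta\tilde u-\chi\Delta u_0$ is bounded by $C\eta^{-2}$ and supported in $\{\eta\le\rho\le2\eta\}$. Also $\tilde u(x)=\bar u$ and $\int_X\tilde u\ge-C$. By (\ref{green}),
\[
\int_X\chi\Gamma_x\Delta u_0\ge\int_X\Gamma_x\Delta\tilde u-C\ge-\bar u-C .
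\]
Applying (\ref{green}) to $v$ now gives (\ref{dip}).

(2) Put $a=\delta^k/(\delta^k+|\sigma|_{H_0}^2)$ and $G=H_0(aP+a^{-1}P^\perp)$. This metric is smooth on $X$, because $|\sigma|^2_{H_0}P$ is smooth. The bound on $d(H_0,G)=\sqrt2\log(1/a)$ is immediate. We have $|\sigma|_G^2=\delta^k(1-a)$, and $\det G$ is flat. So the two diagonal blocks of $G$ have mean curvatures $\mp\Delta\log(1-a)$. Now
\[
\Delta\log(1-a)=a\Delta u_0-a(1-a)|\pt u_0|^2,\qquad\pt\log a=-(1-a)\pt u_0 .
\]
Lemma \ref{block}, with $\theta=a$, and (\ref{scale}) give $|\Phi(G)|\le Ca\rho^{-2}\le C\rho^{-2}\min\{1,\delta\rho^{-2}\}$. Integration proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $T=\log(1/\vps)$. By Theorems \ref{B} and \ref{C}, Proposition \ref{example}(1) applies to $H_\vps$ with $\delta=C\vps T$, and to $H(t)$ with $\delta=Ct^{-1}\log t$. With (\ref{maxmean}), this gives both lower bounds.

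For the upper bound, take $G$ from Proposition \ref{example}(2) with $\delta=\vps/T$, so that $\int_X|\Phi(G)|\le C\vps$. Let $s=\log(G^{-1}H_\vps)$. By Theorem \ref{B}, $|s|\le CT$. Integrating Lemma \ref{basic}(1) gives
\[
\vps\int_X\tr(s\log f_\vps)\le-\int_X\tr(s\,\Phi(G))\le C\vps T .
\]
By (\ref{conv}),
\[
\int_X|\log f_\vps|^2\le\big(\sqrt2\,k\,(T+\log T)+C\big)^2+CT .
\]
Taking square roots and using (\ref{maxmean}), we conclude that $\max_X|\log f_\vps|\le\sqrt2\,k\,(T+\log T)+C$.
\end{proof}

\end{document}
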